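# Sharp Rates for Density Estimation under Communication Constraints: Interaction and Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ players observes one sample from a bounded density in a Besov ball and sends $\ell$ bits to a referee. We determine the minimax $\mathcal L_r$ risk up to constant factors, for every $n$, every $\ell$, every finite $r\ge1$ and all Besov parameters. This closes the logarithmic gaps left by Acharya, Canonne, Singh and Tyagi, and covers smoothness $s\le 1/p$ as well. We also find the exact rate of noninteractive protocols and, for $s>1/p$, the exact cost of adaptation in both models. When communication is the bottleneck, interaction improves the minimax rate precisely when $r\ge(s+1)p$. For smaller $r$, it removes a logarithmic cost of adaptation that every noninteractive protocol must pay.

## 1 Introduction

When samples are held by separate devices, the accuracy of a density estimate depends on how many bits each device can send. Acharya, Canonne, Singh and Tyagi [1] found the polynomial order of this dependence for Besov classes. Their estimator is noninteractive and adaptive, while their lower bound allows interaction and known smoothness. So neither interaction nor knowledge of the smoothness can be worth more than a power of $\log n$. Their bounds leave the following question.

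> *What is the exact minimax rate, and does it depend on interaction or on knowing the smoothness?*

We answer both parts. The four combinations of interactive or noninteractive protocols with known or unknown parameters have four different rates.

### 1.1 Problem setup

Let $\mathcal F(p,q,s)$ be the set of densities $f$ supported on $[0,1]$ with Besov norm $\|f\|_{pqs}\le R$ and $\|f\|_\infty\le B$. The analysis in [1] assumes $s>1/p$, in which case the Besov bound already implies a uniform bound.

Players $1,\dots,n$ hold i.i.d. samples $X_i\sim f$. Player $i$ applies a channel $W_i$ to $X_i$ and sends the output $Y_i\in\{0,1\}^\ell$. In an *interactive* protocol, $W_i$ may depend on $Y_1,\dots,Y_{i-1}$ and on shared randomness. In a *noninteractive* protocol it may depend only on the shared randomness. The referee computes $\hat f$ from the messages and the shared randomness. As in [1], put
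$$\mathcal L_r^*=\inf_{\text{interactive}}\ \sup_{f\in\mathcal F(p,q,s)}\mathbb E_f\|\hat f-f\|_r^r .$$
Let $\mathcal L_r^{\rm ni}$ be the same quantity for noninteractive protocols.

### 1.2 Our results and techniques

Write $N=n2^\ell$, $L=\log n$ and $\sigma=(s-1/p)_+$. The two elbows are $r_1=(2s+1)p$ and $r_2=(s+1)p$. For $e\in\{1,2\}$ define
$$\nu_e=\begin{cases}\dfrac{rs}{2s+e},&r\le r_e,\\[2mm] \dfrac{sp+(r-p)\sigma}{2\sigma+e},&r\ge r_e,\end{cases}\qquad
\rho_n=n^{-\nu_1}\cdot\begin{cases}1,&r<r_1,\\ L^{\nu_1+(1-p/q)_+},&r=r_1,\\ L^{\nu_1},&r>r_1.\end{cases}\tag{1}$$
Here $\rho_n$ is the centralized rate. For $s>1/p$, the exponents $\nu_1,\nu_2$ are those of [1]. With $\nu=\nu_2$, all our rates have the form
$$\Psi(\alpha)=\rho_n+N^{-\nu}L^{\alpha},$$
where $\alpha$ is given by the following table.

| Protocol | Exponent | $r<(s+1)p$ | $r=(s+1)p$ | $r>(s+1)p$ |
|---|---|---|---|---|
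| interactive | $\alpha_{\rm int}$ | $0$ | $(1+\nu-p/q)_+$ | $0$ |
| noninteractive | $\alpha_{\rm ni}$ | $0$ | $2\nu+(1-p/q)_+$ | $\nu$ |
| interactive, adaptive | $\alpha^{\rm ad}_{\rm int}$ | $0$ | $\nu+(1-p/q)_+$ | $\nu$ |
| noninteractive, adaptive | $\alpha^{\rm ad}_{\rm ni}$ | $\nu$ | $2\nu+(1-p/q)_+$ | $2\nu$ |

The theorems below hold for all $n\ge2$ and $\ell\ge1$, with constants independent of $n$ and $\ell$. We begin with the lower bounds.

**Theorem 1.1.** *For all $1\le p,q\le\infty$, $s>0$ and $1\le r<\infty$,*
$$\mathcal L_r^*\gtrsim\Psi(\alpha_{\rm int}),\qquad \mathcal L_r^{\rm ni}\gtrsim\Psi(\alpha_{\rm ni}).$$

Both are attained.

**Theorem 1.2.** *For the same parameters,*
$$\mathcal L_r^*\lesssim\Psi(\alpha_{\rm int}),\qquad \mathcal L_r^{\rm ni}\lesssim\Psi(\alpha_{\rm ni}).$$
*The interactive protocol has $O(\log n)$ rounds. The noninteractive protocol uses only private randomness.*

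The last theorem concerns unknown parameters.

**Theorem 1.3.** *Fix $r\in[1,\infty)$ and an integer $S\ge1$.*

*(a) There are an interactive protocol and a private-coin noninteractive protocol, depending only on $n,\ell,r,S,B$, whose risks over $\mathcal F(p,q,s)$ are $O(\Psi(\alpha^{\rm ad}_{\rm int}))$ and $O(\Psi(\alpha^{\rm ad}_{\rm ni}))$, respectively, for all $p,q$ and all $0<s<S$.*

*(b) Fix $q$. Let $\Theta$ be a closed segment of pairs $(s,1/p)$ with $1/p<s<S$, lying in one column of the table, along which neither $s$ nor $s-1/p$ is constant. Every interactive protocol has worst-case risk $\gtrsim\Psi(\alpha^{\rm ad}_{\rm int})$ at some point of $\Theta$. Every noninteractive protocol has worst-case risk $\gtrsim\Psi(\alpha^{\rm ad}_{\rm ni})$ at some point of $\Theta$.*

In particular,
$$\mathcal L_r^*\asymp\rho_n+(n2^\ell)^{-\nu}\qquad\text{whenever } r\ne(s+1)p .$$
The communication term has no logarithm even in the sparse regime, although the centralized term has one. For $\mathcal L_2$ loss, one interactive protocol attains $n^{-2s/(2s+1)}+N^{-s/(s+1)}$ simultaneously for all $1/p<s<S$. Without interaction, adaptation replaces $N$ by $N/\log n$.

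We do not treat unbounded densities, and we prove optimality of the adaptive rates only for $s>1/p$.

**A budget of precision.** Say that a coefficient has precision $m$ if it is known as accurately as from $m$ uncompressed samples. Up to constants, the players can supply any precisions that are each at most $n$ and sum to at most $N$. An information inequality shows that they can do no better.

**Two sources of logarithms.** One logarithm comes from excluding false positives within a resolution level. An interactive protocol avoids it by measuring a shrinking list of candidates more and more accurately. The other comes from dividing the budget among $\log n$ levels. An interactive protocol can locate the important levels from a small random sample of their coefficients, unless the large coefficients are too few to be sampled.

### 1.3 Prior work

The closest work is [1]. Its bounds match up to constants for $r\le p$, a case which includes the Hölder result of Barnes, Han and Özgür [2]. For $r>p$ they differ by powers of $\log n$. We follow [1] in quantizing a localized basis and in giving different levels different numbers of players. As in [1], our threshold constant depends on $r$, on a bound for $s$ and on a bound for $\|f\|_\infty$.

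The centralized theory goes back to Donoho, Johnstone, Kerkyacharian and Picard [3]; see [4, 5, 6] for sharper logarithmic factors. We claim no novelty for $\rho_n$, although our proofs derive it.

Under local privacy, Butucea, Dubois, Kroll and Saumard [7] obtained the Besov rates up to logarithms. Cai, Chakraborty and Vuursteen [8] showed that private adaptation in $\mathcal L_2$ costs a logarithm. The bottom left entry of our table is the communication analogue of their result. Liu, Chang and Hu [9] found exact logarithms caused by sharing a privacy budget among levels, for weaker losses.

**Other works on distributed estimation.** Yuan, Guo and Huang allow several samples per player and obtain Sobolev $\mathcal L_2$ rates up to logarithms [10]. They also use interactive refinement for discrete distributions [11]. Cai and Wei [12] study the communication cost of adaptation in white noise. Interaction is known to save a logarithm in sparse mean estimation [13], and in pointwise density estimation when two parties hold different coordinates of each sample [14].

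Our single-level estimator combines the repeated measurements of distilled sensing and sequential thresholding [15, 16] with a stopping rule in the spirit of false discovery rate thresholding [17]. The lower bounds combine the information inequality behind [2, 18] with averaging arguments familiar from adaptive sensing [19].

## 2 Preliminaries

Logarithms are in base 2, and $\wedge,\vee$ denote minimum and maximum. Constants in $\lesssim$, and the constants $c,C$, may depend on the fixed parameters but never on $n$, $\ell$ or $f$.

### 2.1 Besov spaces

Fix an integer $S>s$ and a compactly supported orthonormal wavelet basis of class $C^S$, with $\psi_{j,k}=2^{j/2}\psi(2^j\cdot-k)$. If $f$ has scaling coefficients $\alpha_{0,k}$ and wavelet coefficients $\beta_{j,k}$, then
$$\|f\|_{pqs}=\|\alpha_{0\cdot}\|_p+\big\|\big(2^{j(s+1/2-1/p)}\|\beta_{j\cdot}\|_p\big)_{j\ge0}\big\|_q .$$

Our estimators use Alpert's piecewise polynomial basis [20]. A *cell of level $j$* is a dyadic subinterval of $[0,1)$ of length $2^{-j}$. Let $\mathcal V_j$ be the space of functions that are polynomials of degree at most $S$ on each such cell. The detail space of level $0$ is $\mathcal V_1$, and that of level $j\ge1$ is $\mathcal V_{j+1}\ominus\mathcal V_j$.

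Each cell $I$ carries a vector-valued function $h_I$ of bounded dimension. It is supported on $I$, is polynomial on each half of $I$, and satisfies $|h_I|\lesssim1$. The entries of $2^{j/2}h_I$, over the cells of level $j$, form an orthonormal basis of that detail space. Thus
$$f=\sum_I\theta_I\cdot h_I,\qquad \theta_I=2^j\,\mathbb E\, h_I(X).$$
We write $u_j=\sum_{I\text{ of level }j}|\theta_I|\mathbf 1_I$.

### 2.2 Assumptions

We take $R$ and $B$ large enough that a fixed smooth density $g_0$, supported on $[0,1]$, satisfies $\|g_0\|_{pqs}\le R/2$ and $\|g_0\|_\infty\le B/2$ for the parameters under consideration.

We may assume that $n$ is large. It also suffices to construct protocols with $O(n)$ players, since scaling $n$ by a constant changes $\Psi$ by a constant factor.

Finally, we may assume $2^\ell\le n$, because $\Psi\asymp\rho_n$ as soon as $N\gtrsim n^2$. Indeed, (1) gives $2\nu>\nu_1$ unless $\sigma=0$ and $r\ge r_1$. In that case $2\nu=\nu_1$, and every exponent in the last column of the table is at most $\nu_1$.

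### 2.3 Thresholding and ideal risk

We estimate the levels $j\le J:=\lfloor L\rfloor$. Ideal thresholding at noise levels $\tau=(\tau_j)$ incurs an error of order
$$\mathcal I(\tau)=\Big\|\sum_{j\le J}u_j\wedge\tau_j\Big\|_r .$$
If the noise cannot be reduced below $\omega=(\omega_j)$, the thresholds must be raised, as in [4]. This leads to
$$\omega_j^+=\omega_j\sqrt{1+\log_+(2^{js}\omega_j)},\qquad \mathcal J(\omega)=\mathcal I(\omega^+)+\sum_{j\le J}\omega_j\wedge2^{-js}.$$
Both functionals are increasing, and $\mathcal I\le\mathcal J$. Also, $\mathcal I$ is subadditive and $\mathcal J(\omega\vee\omega')\le\mathcal J(\omega)+\mathcal J(\omega')$.

We will use the noise levels and cutoffs
$$\tau_j^{e,x}=\sqrt{2^{ej}/x},\qquad j_e^-(x)=\frac{\log x}{2s+e},\qquad j_e^+(x)=\frac{\log x}{2\sigma+e}.$$
The centralized noise level is $\bar\omega_j:=\tau_j^{1,n}$. Spending the whole budget $N$ on level $j$ corresponds to $\bar\tau_j:=\tau_j^{2,N}$.

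## 3 Algorithms

All our protocols are built from one primitive. It measures an arbitrary set of coefficients, possibly from many levels, at a cost that depends only on their number.

**Lemma 3.1.** *Let $\mathcal S$ be a finite set of cells and $m\ge1$ an integer. A private-coin noninteractive protocol with $O(m+m|\mathcal S|2^{-\ell})$ players produces unbiased estimates $\tilde\theta_I=\sum_aV_{a,I}$ for $I\in\mathcal S$. Different players $a$ contribute independently, and each contributes to at most one cell per level. For $I$ of level $j$ and $\tau^2=2^j/m$,*
$$|V_{a,I}|\lesssim\tau^2,\qquad\sum_a\mathbb E|V_{a,I}|^2\lesssim\tau^2 .$$

We call this a measurement with *precision* $m$, or with *noise* $\tau$.

*Proof.* Let $\mathcal C$ be the set of halves of cells in $\mathcal S$. A player with sample $X$ finds the smallest $Q\in\mathcal C$ containing $X$, if there is one. She draws $k\sim\mathrm{Bin}(S,y)$, where $y\in[0,1]$ is the relative position of $X$ in $Q$. Her symbol is $(Q,k)$, one of at most $2(S+1)|\mathcal S|$ possibilities.

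For $Q\subsetneq I$, let $g_I(Q,k)$ be the $k$th coefficient of the polynomial $2^jh_I|_Q$ in the Bernstein basis $\binom Sk y^k(1-y)^{S-k}$. In all other cases let $g_I=0$. Since $X\in I$ exactly when $Q\subsetneq I$,
$$\mathbb E[g_I(Q,k)\mid X]=2^jh_I(X),\qquad |g_I(Q,k)|\lesssim2^j\mathbf 1\{X\in I\}.$$
The inequality uses equivalence of norms on polynomials of degree at most $S$.

As in discrete distribution estimation [2, 21], split the symbols into groups of size at most $2^\ell-1$ and assign $m$ players to each group. A player sends her symbol if it belongs to her group, and a null message otherwise. Put $V_{a,I}=g_I(Q,k)/m$ if player $a$ sends $(Q,k)$, and $V_{a,I}=0$ otherwise. The sum is unbiased, and $\sum_a\mathbb E|V_{a,I}|^2=\mathbb E|g_I|^2/m\lesssim B2^j/m$. ∎

### 3.1 Single-level estimator

Let $\kappa\ge4$ be a large constant depending only on $r,S,B$.

**Algorithm 1: $\mathrm{Sieve}(\Lambda,\tau,\omega)$.** The input is a set $\Lambda$ of $d$ cells of level $j$, an initial noise $\tau$ and a final noise $\omega\le\tau$. Round $\tau^2$ and $\omega^2$ up to integer powers of two. If $\tau>1$ or $\omega^2(j+1)>1$, output zero. Otherwise set $\Lambda_0=\Lambda$, and for $i=0,1,\dots$ do the following.

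1. Set $\tau_{(i)}=2^{-i/2}\tau\vee\omega$, $\ t_i=\kappa2^{i/2}\tau_{(i)}$ and $\delta_i=2^{-2^i}$.
2. Measure $\Lambda_i$ with noise $\tau_{(i)}$, obtaining $\tilde\theta^{(i)}$. If the noise is the same as in the previous stage, reuse that stage's measurement instead.
3. Set $\Lambda_{i+1}=\{I\in\Lambda_i:|\tilde\theta_I^{(i)}|>t_i\}$.
4. If $\Lambda_{i+1}$ is empty or $|\Lambda_{i+1}|\ge d\delta_i$, stop. Output $\hat\theta_I=\tilde\theta_I^{(i)}$ on $\Lambda_{i+1}$ and $\hat\theta_I=0$ elsewhere.

Stage $i\ge1$ is reached only if $1\le|\Lambda_i|<d\delta_{i-1}$. Hence every stage has $2^i\le2j+1$. Since $\sum_i2^i\delta_{i-1}<\infty$, the requested precisions, summed over all cells and stages, are always $O(d2^j/\tau^2)$. If $\omega=\tau$, there is at most one measurement and the algorithm is noninteractive.

### 3.2 Multi-level estimator

An *allocation* is a sequence $\pi_0,\dots,\pi_J$ such that
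$$\sum_j\pi_j\lesssim1,\qquad\pi_j\gtrsim L^{-2},\qquad\pi_k\lesssim2^{k-j}\pi_j\quad(j\le k).$$
Put $\tau_j^\pi=\bar\tau_j/\sqrt{\pi_j}$.

**Algorithm 2.** For each $j\le J$, run the sieve on all cells of level $j$ with initial noise $\tau_j=\tau_j^\pi\vee\bar\omega_j$. The final noise is $\omega_j=\bar\omega_j$ in the interactive version and $\omega_j=\tau_j$ in the noninteractive version. Output $\hat f=\sum_I\hat\theta_I\cdot h_I$.

Every requested precision is a power of two that is at most $n$. Serve the requests in increasing order of precision, using one call to Lemma 3.1, with fresh players, for all requests of the same precision. This takes $O(L)$ rounds, and the number of players is always
$$\lesssim n+2^{-\ell}\sum_j4^j/\tau_j^2\le n+2^{-\ell}N\sum_j\pi_j\lesssim n.\tag{2}$$

We choose the allocation as follows.

- For known parameters with $r\ne r_2$, take $\pi_j=(1+|j-j^*|)^{-2}$. If $r<r_2$, let $j^*=j_2^-(N)$. If $r>r_2$, let $j^*=j_2^+(N)$ in the interactive version and $j^*=j_2^+(N/L)$ in the noninteractive version.
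- For noninteractive protocols with $r=r_2$ or with unknown parameters, take $\pi_j=1/L$.
- For interactive protocols with $r=r_2$ or with unknown parameters, learn $\pi$ by Algorithm 3.

### 3.3 Learning the allocation

Choose an exponent $w\in[0,r)$ and baseline weights $b_j$ by
$$\begin{aligned}
w&=p,& b_j&=(1+|j-\ell|)^{-2}\vee(1+|j-j_2^+(N)|)^{-2}&&\text{(known parameters, } r=r_2),\\
w&=0,& b_j&=(1+|j-\ell|)^{-2}\vee L^{-1}&&\text{(unknown parameters)}.
\end{aligned}$$
Put $\gamma=(r-w)/2$ and $H_j(y)=(y\wedge b_j^{-1/2})^w\,\mathbf 1\{y>1\}$.

**Algorithm 3.**

1. For each $\ell<j\le J$, use shared randomness to draw a uniform set $\mathcal P_j$ of $d_j=\lceil b_j^22^j\rceil$ cells of level $j$. Run $\mathrm{Sieve}(\mathcal P_j,\sqrt{b_j}\,\bar\tau_j\vee\bar\omega_j,\bar\omega_j)$ and compute
$$\hat A_j=\frac{\bar\tau_j^r}{d_j}\sum_{I\in\mathcal P_j}H_j\big(2|\hat\theta_I|/\bar\tau_j\big).$$
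Set $\hat A_j=0$ for $j\le\ell$.
2. With $Z=\sum_j\hat A_j^{1/(1+\gamma)}$ and $0/0=0$, set
$$\pi_j=\sum_{k=j}^J2^{j-k}\big(b_k+\hat A_k^{1/(1+\gamma)}/Z\big).$$
3. Run the interactive version of Algorithm 2 with fresh players.

The sequence $\pi$ is always an allocation, with absolute constants. For $j>\ell$ we have $b_j\ge(1+j)^{-2}$, so $d_j\asymp b_j^22^j\gtrsim2^{j/2}$. The total precision requested in step 1 is therefore $\lesssim\sum_jb_jN\lesssim N$. As in (2), that step needs $O(n)$ players.

**Result.** These protocols attain the rates in Theorems 1.2 and 1.3(a). The proofs are in Appendices B and C.

## 4 Lower Bounds

We perturb $g_0$ by wavelets. At each chosen level, the wavelets are divided into blocks, and each block contains at most one active wavelet. This keeps the entire prior inside the Besov ball.

To each wavelet $\psi_\lambda$ we attach the information $T_\lambda$ that the protocol collects about it. On every transcript, $T_\lambda\le n$ and $\sum_\lambda T_\lambda\le N$. For an interactive protocol, this limits the ability to detect that a block is active. A noninteractive protocol cannot redirect its budget toward the active wavelet, so Fano's inequality gives an additional logarithm.

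At the elbow, or when the parameters are unknown, about $\log n$ levels compete for the budget. Most of them then receive only $O(N/\log n)$. Appendix D gives the details.

## A Useful facts

### A.1 Facts about Besov spaces

**Fact A.1.** *For $f\in\mathcal F(p,q,s)$, we have $\|u_j\|_p\le a_j2^{-js}$ with $\|(a_j)\|_q\lesssim1$, and $\|u_j\|_\infty\lesssim2^{-j\sigma}$.*

*Proof.* Write $f=\sum_{i\ge0}f_i$ in wavelet layers, including the scaling part in $f_0$. Then $\|f_i\|_p\le y_i2^{-is}$ and $\|f_i^{(S)}\|_p\le y_i2^{i(S-s)}$, with $\|(y_i)\|_q\lesssim R$.

The projection $\Delta_j$ onto the $j$th detail space is bounded on $\mathcal L_p$, uniformly in $j$. For $j\ge1$, Taylor's formula on each cell gives $\|\Delta_jg\|_p\lesssim2^{-jS}\|g^{(S)}\|_p$. Since $\|u_j\|_p\asymp\|\Delta_jf\|_p$,
$$2^{js}\|u_j\|_p\lesssim\sum_{i\ge j}y_i2^{-(i-j)s}+\sum_{i<j}y_i2^{-(j-i)(S-s)} .$$
Young's inequality gives the first claim. The second follows from $\|u_j\|_\infty\lesssim B\wedge2^{j/p}\|u_j\|_p$. ∎

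Call a positive sequence *lacunary* if $\tau_j\lesssim2^{-(k-j)/2}\tau_k$ for $j\le k$. The sequences $\tau^{e,x}$, $\tau^\pi$ and $\tau^\pi\vee\bar\omega$ are lacunary. The next lemma is a form of Hedberg's splitting argument [22].

**Lemma A.2.** *If $\tau$ is lacunary, $0\le y_j\le\tau_j$ and $0\le w<r$, then*
$$\Big(\sum_jy_j\Big)^r\lesssim\max_{j:\,y_j>0}\tau_j^{r-w}y_j^w .$$

*Proof.* Call the maximum $V^r$. The terms with $\tau_j\le V$ sum to $O(V)$. If $w=0$, all other terms vanish. If $w>0$, they satisfy $y_j\le V(V/\tau_j)^{r/w-1}$ and also sum to $O(V)$. ∎

**Lemma A.3.** *Let $e\in\{1,2\}$, $\sqrt n\le x\le n^2$ and $\tau=\tau^{e,x}$.*

*(a) Suppose $r\neq r_e$. Let $j^*=j_e^-(x)$ if $r<r_e$, and $j^*=j_e^+(x)$ if $r>r_e$. Then*
$$\|u_j\wedge\tau_j\|_r^r\lesssim x^{-\nu_e}2^{-c|j-j^*|}.$$
*Consequently $\mathcal I(\zeta\tau)^r\lesssim x^{-\nu_e}$ whenever $1\le\zeta_j\lesssim(1+|j-j^*|)^C$. If $r<r_e$, the same bound holds for $\mathcal J(\zeta\tau)^r$.*

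*(b) If $r=r_e$, then $\mathcal I(\tau)^r\lesssim x^{-\nu_e}L^{(1-p/q)_+}$.*

*(c) If $r>r_e$, then $\mathcal J(\tau)^r\lesssim(x/L)^{-\nu_e}$. If $r=r_e$, this holds with an additional factor $L^{(1-p/q)_+}$.*

*Proof.* (a) For $r\le p$, use $\|u_j\wedge\tau_j\|_r\lesssim\tau_j\wedge2^{-js}$. The two terms cross at $j_e^-(x)$. For $r>p$, Fact A.1 gives
$$\|u_j\wedge\tau_j\|_r^r\lesssim\min\big\{\tau_j^r,\ 2^{-jsp}(\tau_j\wedge2^{-j\sigma})^{r-p}\big\}.$$
The logarithm of the right side is piecewise affine in $j$. Its breakpoints are $j_e^-(x)<j_e^+(x)$, and its slopes are
$$er/2,\qquad e(r-r_e)/2,\qquad-(sp+(r-p)\sigma).$$
At the breakpoints, the bound is $1/x$ raised to the two expressions for $\nu_e$ in (1). This proves the first claim. It also shows that, for $r>p$, $\nu_e$ is the smaller of the two expressions, strictly so if $r\ne r_e$.

The bound on $\mathcal I$ follows from the triangle inequality. For $\mathcal J$, note that $\log_+(2^{js}\zeta_j\tau_j)\lesssim1+|j-j_e^-(x)|$ and
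$$\tau_j\wedge2^{-js}\le x^{-s/(2s+e)}2^{-c|j-j_e^-(x)|}.\tag{3}$$

(b) Here $\nu_e=(r-p)/2$ and $\tau_j^{r-p}2^{-jsp}=x^{-\nu_e}$. Lemma A.2 with $w=p$ gives $\mathcal I(\tau)^r\lesssim x^{-\nu_e}\sum_{j\le J}a_j^p$. Now apply Hölder's inequality.

(c) We have $\tau_j^+\lesssim\tau_j^{e,x/L}$ for $j\le J$. Repeat (a) or (b) with $x/L$ in place of $x$, and use (3). ∎

In particular, $\mathcal J(\bar\omega)^r\lesssim\rho_n$.

### A.2 Probabilistic inequalities

We use Freedman's inequality [23]. If martingale differences are bounded by $b$, and their conditional variances sum to at most $V$, then their sum exceeds $y>0$ with probability at most $\exp(-y^2/(2V+2by))$.

**Lemma A.4.** *Measure a set $\Lambda$ of at most $d$ cells of one level with noise $\tau\le1$, and put $\xi_I=\tilde\theta_I-\theta_I$.*

*(a) $\Pr(|\xi_I|>y\tau)\lesssim\exp(-c\min\{y^2,y/\tau\})$. Hence $\mathbb E|\xi_I|^v\lesssim\tau^v$ for each fixed $v$.*

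*(b) If $\chi$ is $(1/\tau)$-Lipschitz and $F=\sum_{I\in\Lambda}\chi(\xi_I)$, then*
$$\Pr(F-\mathbb EF\ge y)\le\exp\big(-cy^2/(d+y)\big).$$

*Proof.* For (a), apply Freedman's inequality to each coordinate of the sum in Lemma 3.1.

For (b), reveal the players one at a time. Put $\|V_a\|=\sum_{I\in\Lambda}|V_{a,I}|$, a sum with at most one nonzero term. The Doob increments of $F$ are bounded by $\tau^{-1}(\|V_a\|+\mathbb E\|V_a\|)\lesssim1$. Their conditional variances sum to at most $4\tau^{-2}\sum_{I,a}\mathbb E|V_{a,I}|^2\lesssim d$. ∎

## B Analysis of single-level estimator

**Lemma B.1.** *In $\mathrm{Sieve}(\Lambda,\tau,\omega)$, let $\mu$ be the fraction of cells of $\Lambda$ with $|\theta_I|>\tau$. Put $D=1+\log_+(2^{js}\omega)$, $\omega^+=\sqrt D\,\omega$ and $v=2r$. Then $|\hat\theta_I-\theta_I|\le\varepsilon_I+\varepsilon_I'$ for nonnegative random variables satisfying*
$$(\mathbb E\varepsilon_I^v)^{1/v}\lesssim|\theta_I|\wedge(\tau+\omega^+),$$
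$$\Big(\frac1d\sum_{I\in\Lambda}\mathbb E(\varepsilon'_I)^v\Big)^{1/v}\lesssim(\omega\wedge2^{-js})+\tau(\mu+1/d)^2 .$$

*Proof.* The rounding affects only constants. If $\tau>1$ or $\omega^2(j+1)>1$, then $\tau+\omega^+\gtrsim1\gtrsim|\theta_I|$, and we take $\varepsilon_I=|\theta_I|$ and $\varepsilon_I'=0$.

Otherwise, let $\xi_I^{(i)}$ be the error of the measurement used in stage $i$, set to zero if that measurement does not include $I$. Lemma A.4 applies conditionally on the history before the measurement was taken. Distinct measurements have geometrically decreasing noise, so $\xi_I^*=\max_i|\xi_I^{(i)}|$ satisfies $\mathbb E(\xi_I^*)^v\lesssim\tau^v$.

Since $2^i\le2j+1$, we have $2^{i/2}\tau_{(i)}\le2$. For large $\kappa$, Lemma A.4(a) therefore gives
$$\Pr(|\xi_I^{(i)}|>t_i/4)\le\delta_i^{32v}.\tag{4}$$
For a large constant $C$, define
$$\varepsilon_I=\min\big\{|\theta_I|,\ C(\tau+\omega^+)+\xi_I^*\big\}+\xi_I^*\mathbf 1\{|\theta_I|>\tau\}.$$
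This satisfies the first bound. Let $\varepsilon_I'=(|\hat\theta_I-\theta_I|-\varepsilon_I)_+$.

*Discarded cells.* If $I\in\Lambda_i\setminus\Lambda_{i+1}$, the error is
$$|\theta_I|\le\kappa\tau+\kappa2^{i/2}\omega+\xi_I^* .$$
If $2^i\le4vD$, then $\varepsilon_I'=0$. At each later stage, $\varepsilon_I'\le\kappa2^{i/2}\omega$ and at most $d\delta_{i-1}$ cells are discarded. These cells contribute to $\sum_I(\varepsilon_I')^v$ at most
$$d(\kappa\omega)^v\sum_{i:\,2^i>4vD}2^{-2^{i-1}}2^{iv/2}\lesssim d(\omega2^{-D})^v\le d(\omega\wedge2^{-js})^v .$$

*Retained cells.* Let $E_i$ be the event that the algorithm stops at stage $i$ with $\Lambda_{i+1}\neq\emptyset$. On $E_i$, a retained cell has error $|\xi_I^{(i)}|$. If $|\theta_I|>\tau$, then $\varepsilon_I'=0$. Otherwise $|\xi_I^{(i)}|>t_i/2$, because $t_i\ge4\tau$. So the retained cells contribute at most
$$G_i=\sum_I|\xi_I^{(i)}|^v\,\mathbf 1\{|\xi_I^{(i)}|>t_i/2\}.$$
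The Minkowski and Cauchy–Schwarz inequalities, with (4), give $(\mathbb EG_i^2)^{1/2}\lesssim d\tau^v\delta_i^{8v}$. Thus
$$\mathbb E[G_i\mathbf 1_{E_i}]\lesssim d\tau^v\delta_i^{8v}\Pr(E_i)^{1/2}.$$
The stages with $\delta_i\le2\mu+d^{-1/4}$ contribute $O(d\tau^v(\mu+1/d)^{2v})$ in total.

Now suppose $\delta_i>2\mu+d^{-1/4}$. On $E_i$, at least $d\delta_i/2$ cells have $|\xi_I^{(i)}|>t_i/2$. Put $\chi(\xi)=(4|\xi|/t_i-1)_+\wedge1$, which is $(1/\tau_{(i)})$-Lipschitz, and $F=\sum_I\chi(\xi_I^{(i)})$. Then $F\ge d\delta_i/2$ on $E_i$, while by (4) its conditional mean is at most $d\delta_i/4$. Lemma A.4(b) gives
$$\Pr(E_i)\le\exp(-c\sqrt d)\lesssim d^{-4v}.$$
These stages contribute $O(d\tau^vd^{-2v})$. ∎

## C Analysis of multi-level estimator

### C.1 The risk of an allocation

**Proposition C.1.** *The interactive version of Algorithm 2 has risk $\lesssim\rho_n+\mathcal I(\tau^\pi)^r$. The noninteractive version has risk $\lesssim\rho_n+\mathcal J(\tau^\pi)^r$.*

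*Proof.* At each point $y$,
$$|\hat f(y)-f(y)|\lesssim\sum_{I\ni y,\ \mathrm{level}(I)\le J}(\varepsilon_I+\varepsilon_I')+\sum_{j>J}u_j(y).$$
For the terms $\varepsilon_I$, apply Minkowski's inequality in the probability space at fixed $y$, and then integrate over $y$. For the other terms, apply the triangle inequality across levels. With $\mu_j$ the Lebesgue measure of $\{u_j>\tau_j\}$, Lemma B.1 gives
$$(\mathbb E\|\hat f-f\|_r^r)^{1/r}\lesssim\mathcal I(\tau)+\mathcal J(\omega)+\sum_{j\le J}\tau_j\mu_j^2+\sum_{j\le J}\tau_j4^{-j}+\sum_{j>J}\|u_j\|_r .$$
We bound the three sums in turn.

- Lemma A.2 with $w=1/2$ gives $(\sum_j\tau_j\mu_j^2)^r\lesssim\max_j\tau_j^r\mu_j\le\mathcal I(\tau)^r$.
- The second sum is $O(L/\sqrt n)$. Its $r$th power is $O(\rho_n)$ because $\nu_1<r/2$.
- By Fact A.1, $\|u_j\|_r^r$ is $O(2^{-jrs})$ if $r\le p$, and $O(2^{-j(sp+(r-p)\sigma)})$ if $r>p$. In both cases it is $O(2^{-j\nu_1})$, so the third sum has $r$th power $O(\rho_n)$.

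Finally, substitute $\tau=\tau^\pi\vee\bar\omega$ and $\omega\in\{\bar\omega,\tau\}$, and use $\mathcal J(\bar\omega)^r\lesssim\rho_n$. ∎

### C.2 Fixed allocations

For $\pi_j=(1+|j-j^*|)^{-2}$ we have $\tau^\pi=\zeta\bar\tau$ with $\zeta_j=1+|j-j^*|$. Lemma A.3(a) gives the communication term $N^{-\nu}$ in both versions when $r<r_2$, and in the interactive version when $r>r_2$.

For the noninteractive version with $r>r_2$, inequality (3) gives
$$\mathcal J(\tau^\pi)\lesssim\mathcal I(\zeta\tau^{2,N/L})+LN^{-s/(2s+2)}.$$
By Lemma A.3(a), and since $\nu<rs/(2s+2)$, the $r$th power is $O((N/L)^{-\nu})$.

For $\pi_j=1/L$ we have $\tau^\pi=\tau^{2,N/L}$. Lemma A.3 bounds $\mathcal J(\tau^\pi)^r$, in the three columns respectively, by constant multiples of
$$(N/L)^{-\nu},\qquad(N/L^2)^{-\nu}L^{(1-p/q)_+},\qquad(N/L^2)^{-\nu}.$$
This proves all the noninteractive upper bounds.

The adaptive version of Algorithm 3 always has $\pi_j\ge1/L$, so $\mathcal I(\tau^\pi)\le\mathcal I(\tau^{2,N/L})$. Lemma A.3 then gives its claimed rate for $r\ge r_2$.

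### C.3 The learned allocation

Two interactive cases remain: known parameters with $r=r_2$, and unknown parameters with $r<r_2$. In both, $r<r_1$ and so $\rho_n=n^{-\nu_1}$. For $\ell<j\le J$, put
$$U_j=\int\min\{u_j^r,\ \bar\tau_j^{r-w}u_j^w\},\qquad A_j=\bar\tau_j^r\int H_j(u_j/\bar\tau_j).$$
Both $A_j$ and $\|u_j\wedge\bar\tau_j\|_r^r$ are at most $U_j$. Sums over $j$ in this subsection run over $\ell<j\le J$.

**Proposition C.2.** *If $r\le r_2$, the risk of Algorithm 3 is*
$$\lesssim\rho_n+\mathcal I(\bar\tau)^r+\Big(\sum_jU_j^{1/(1+\gamma)}\Big)^{1+\gamma}+\sum_jb_j^{-r/2-2}\big(U_j\wedge\bar\tau_j^r2^{-j}\big).\tag{5}$$

*Proof.* *Step 1: reduction to the $A_j$.* For $j\le\ell$ we have $\pi_j\ge b_j\gtrsim2^{j-\ell}$, so $\tau_j^\pi\lesssim\bar\omega_j$. For $j>\ell$,
$$u_j\wedge\tau_j^\pi\le(u_j\wedge\bar\tau_j)+(u_j\wedge\tau_j^\pi)\mathbf 1\{u_j>\bar\tau_j\}.$$
Apply Lemma A.2 to the last terms, using $\tau_j^\pi\le b_j^{-1/2}\bar\tau_j$. This gives
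$$\mathcal I(\tau^\pi)^r\lesssim\rho_n+\mathcal I(\bar\tau)^r+\sum_j\pi_j^{-\gamma}A_j .$$
Since $\pi_j\ge b_j$ and $\pi_j\ge\hat A_j^{1/(1+\gamma)}/Z$,
$$\sum_j\pi_j^{-\gamma}A_j\le2Z^{1+\gamma}+\sum_jb_j^{-\gamma}(A_j-2\hat A_j)_+ .\tag{6}$$
By Proposition C.1, applied conditionally on $\pi$, it suffices to bound the expectation of (6).

*Step 2: measurement errors.* Call $I\in\mathcal P_j$ *bad* if $|\hat\theta_I-\theta_I|>\bar\tau_j/4$, and let $\eta_j$ be the expected fraction of bad cells. With $D_j=1+\log_+(2^{js}\bar\omega_j)$, define
$$\Omega_j=D_j^r\|u_j\wedge\bar\omega_j\|_r^r+(\bar\omega_j\wedge2^{-js})^r+n^{-r/2}2^{-j}.$$
Lemma A.3(a) and (3) give $\Omega_j\lesssim\rho_n2^{-c|j-j_1^-(n)|}$.

Because $\bar\omega_j=2^{-(j-\ell)/2}\bar\tau_j$, the initial noise $\tau$ of this sieve satisfies $\bar\omega_j\le\tau\le\bar\tau_j$ and $\tau\asymp\sqrt{b_j}\,\bar\tau_j$. Apply Markov's inequality and Lemma B.1, use $\mu^{4r}\le\mu$, and average over $\mathcal P_j$. We obtain
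$$\bar\tau_j^{2r}\eta_j\lesssim\|u_j\wedge\tau\|_{2r}^{2r}+\|u_j\wedge\bar\omega_j^+\|_{2r}^{2r}+(\bar\omega_j\wedge2^{-js})^{2r}+\tau^{2r}d_j^{-4r}.$$
Here the term $\tau^{2r}\mathbb E\mu$ has been absorbed into the first term. Each term on the right is $O(\tau^r(U_j+\Omega_j))$; for the last one, use $d_j\gtrsim2^{j/2}$. Therefore
$$b_j^{-r/2}\bar\tau_j^r\eta_j\lesssim U_j+\Omega_j.\tag{7}$$

*Step 3: the first term of (6).* The function $H_j$ is nondecreasing and bounded by $b_j^{-w/2}$. For $y,\hat y\ge0$ with $|y-\hat y|\le1/4$,
$$H_j(y)\le H_j(2\hat y)\le H_j(4y)\lesssim y^r\wedge y^w.\tag{8}$$
Together with (7), this gives $\mathbb E\hat A_j\lesssim U_j+\Omega_j$. By Minkowski's inequality,
$$\mathbb EZ^{1+\gamma}\le\Big(\sum_j(\mathbb E\hat A_j)^{1/(1+\gamma)}\Big)^{1+\gamma}\lesssim\rho_n+\Big(\sum_jU_j^{1/(1+\gamma)}\Big)^{1+\gamma}.$$

*Step 4: the second term of (6).* Let $\tilde A_j$ be the average of $\bar\tau_j^rH_j(|\theta_I|/\bar\tau_j)$ over $I\in\mathcal P_j$. It has mean $A_j$ and variance at most $A_j\bar\tau_j^rb_j^{-w/2}/d_j$. By Chebyshev's inequality,
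$$\mathbb E(A_j-2\tilde A_j)_+\le A_j\Pr(\tilde A_j<A_j/2)\le A_j\wedge\big(4\bar\tau_j^rb_j^{-w/2}/d_j\big).$$
By (8), $\mathbb E(\tilde A_j-\hat A_j)_+\le\bar\tau_j^rb_j^{-w/2}\eta_j$. Since $\gamma+w/2=r/2$, inequality (7) now gives
$$b_j^{-\gamma}\,\mathbb E(A_j-2\hat A_j)_+\lesssim b_j^{-r/2-2}(U_j\wedge\bar\tau_j^r2^{-j})+U_j+\Omega_j .$$
Sum over $j$, and note that $\sum_jU_j$ is at most the third term of (5). ∎

**Known parameters, $r=r_2$.** Here $w=p$ and $\gamma=\nu$, and
$$U_j\le\bar\tau_j^{r-p}\|u_j\|_p^p\le N^{-\nu}a_j^p .$$
By Hölder's inequality, the third term of (5) is $O(N^{-\nu}L^{(1+\nu-p/q)_+})$. By Lemma A.3(b), so is the second.

For the last term, write $j^+=j_2^+(N)$. If $j\ge j^+$, then $U_j\le\|u_j\|_r^r\lesssim N^{-\nu}2^{-c(j-j^+)}$. If $j\le j^+$, then
$$\bar\tau_j^r2^{-j}=2^{-(r-1)(j^+-j)}\,2^{-j^+(r\sigma+1)}\le2^{-(r-1)(j^+-j)}N^{-\nu},$$
because $r\sigma+1\ge sp+(r-p)\sigma$. Since $r>1$ and $b_j\ge(1+|j-j^+|)^{-2}$, the last term is $O(N^{-\nu})$. This completes the proof of Theorem 1.2.

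**Unknown parameters, $r<r_2$.** Here $w=0$. With $j^-=j_2^-(N)\asymp L$, Lemma A.3(a) gives
$$U_j=\|u_j\wedge\bar\tau_j\|_r^r\lesssim N^{-\nu}2^{-c|j-j^-|}.$$
The second and third terms of (5) are thus $O(N^{-\nu})$.

If $|j-j^-|\le j^-/(2r+2)$, then
$$\bar\tau_j^r2^{-j}=N^{-\nu}2^{r(j-j^-)-j}\le N^{-\nu}2^{-j^-/2}.$$
For all other $j$, we have $U_j\lesssim N^{-\nu-c}$. Since $b_j\ge1/L$, the last term of (5) is $O(L^CN^{-\nu-c})$. This completes the proof of Theorem 1.3(a). ∎

## D Proof of lower bounds

### D.1 The information budget

Choose an interval $E$ on which $g_0\ge2c_0>0$. Let $\mathcal K_j$ be the set of indices $\lambda=(j,k)$ with $\operatorname{supp}\psi_\lambda\subseteq E$. For large $j$, $|\mathcal K_j|\asymp2^j$. Define the random variables
$$T_\lambda=\sum_{i=1}^n\sum_{y\in\{0,1\}^\ell}\frac{\big(\int W_i(y\mid t)\psi_\lambda(t)\,dt\big)^2}{\int_EW_i(y\mid t)\,dt},\qquad T_j=\sum_{\lambda\in\mathcal K_j}T_\lambda ,$$
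with $0/0=0$.

By Cauchy–Schwarz, each fraction is at most $\int W_i(y\mid t)\psi_\lambda(t)^2dt$. By Bessel's inequality and $W_i^2\le W_i$, its sum over all $\lambda$ is at most $1$. So on every transcript,
$$T_\lambda\le n,\qquad\sum_jT_j\le N.\tag{9}$$

Let $P_f$ be the law of the transcript, including the shared randomness. Suppose that $f-f'=\pm\beta\psi_\lambda$ and $f,f'\ge c_0$ on $E$. Apply the chain rule, and bound each conditional divergence by the $\chi^2$ divergence. This gives
$$\mathrm{KL}(P_f\|P_{f'})\lesssim\beta^2\,\mathbb E_fT_\lambda.\tag{10}$$
For a noninteractive protocol, $\mathbb E_fT_\lambda$ does not depend on $f$.

### D.2 Construction

Fix $e\in\{1,2\}$ and $x$ with $\log x\asymp L$. Let $\tau_j=c_1\tau_j^{e,x}$, where the small constant $c_1$ is chosen last.

At each of $M$ chosen levels, take $k_j$ disjoint blocks in $\mathcal K_j$, each of size $\lfloor|\mathcal K_j|/k_j\rfloor$. They cover at least half of $\mathcal K_j$. Independently for each block $G$, let $z_G=0$ with probability $1/2$, and otherwise let $z_G$ be uniform in $G$. With $j(G)$ the level of $G$, set
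$$f_z=g_0+\sum_{G:\,z_G\ne0}\tau_{j(G)}2^{-j(G)/2}\psi_{z_G}.$$
Call $k_j2^{-j}\tau_j^r$ the *value* of level $j$.

For $p<\infty$, put $k_j^*=2^j(2^{-js}/\tau_j^{e,x})^p$. This equals $2^j$ at $j=j_e^-(x)$ and $2^{j(1-sp)_+}$ at $j=j_e^+(x)$, and its logarithm is affine in $j$. We use three priors.

- **Dense**, for $r\le r_e$. Take the single level $j=\lfloor j_e^-(x)\rfloor$, with blocks of size one. Its value is $\asymp x^{-\nu_e}$.
- **Sparse**, for $r\ge r_e$. Take the single level $j=\lfloor j_e^+(x)\rfloor$, with $k_j\asymp k_j^*$. When $s>1/p$, take $k_j=1$. The value is $\asymp x^{-\nu_e}$, and $\log|G|\asymp L$.
- **Critical**, for $r=r_e$. Take any $M$ levels in the middle third of $[j_e^-(x),j_e^+(x)]$, which contains $\asymp L$ integers. There, both $\log k_j^*$ and $\log(2^j/k_j^*)$ are $\asymp L$. Put $k_j=\lceil M^{-p/q}k_j^*\rceil$. Each level has value $\asymp M^{-p/q}x^{-\nu_e}$, and $\log|G|\asymp L$.

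In each case,
$$\|f_z-g_0\|_{pqs}\le\big\|\big(\tau_j2^{js}(k_j2^{-j})^{1/p}\big)_j\big\|_q\lesssim c_1,\qquad\|f_z-g_0\|_\infty\lesssim\sum_j\tau_j\lesssim c_1 .$$
Wavelets have integral zero. For small $c_1$, every $f_z$ therefore lies in $\mathcal F(p,q,s)$ and is at least $c_0$ on $E$.

### D.3 From information to risk

Call a block $G$ of level $j$ *hard* if one of the following holds, with constants independent of $c_1$:
$$\frac1{|G|}\sum_{\lambda\in G}\mathbb E[T_\lambda\mid z_G=0]\lesssim x2^{-(e-1)j},\tag{H1}$$
$$\frac1{|G|}\sum_{\lambda\in G}\mathbb E[T_\lambda\mid z_G=\lambda]\lesssim Lx2^{-(e-1)j}\quad\text{and}\quad\log|G|\asymp L.\tag{H2}$$
Call a level hard if at least half of its blocks are hard.

**Lemma D.1.** *For small enough $c_1$, the Bayes risk is at least a constant times the total value of the hard levels.*

*Proof.* We first show that any estimate of $z_G$ errs with probability at least $1/4$ when $G$ is hard. Let $P_0$ and $P_\lambda$ be the laws of the transcript given $z_G=0$ and $z_G=\lambda$. Apply (10), with $\beta^2=c_1^22^{(e-1)j}/x$, for each setting of the other blocks, and use convexity of the divergence.

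- Under (H1), $\mathrm{KL}(P_0\,\|\,|G|^{-1}\sum_\lambda P_\lambda)\lesssim c_1^2$. Pinsker's inequality gives the claim.
- Under (H2), $|G|^{-1}\sum_\lambda\mathrm{KL}(P_\lambda\|P_0)\lesssim c_1^2\log|G|$. Fano's inequality gives error probability at least $1/2$ conditionally on $z_G\ne0$.

Given $\hat f$, decode each block by the nearest candidate in the maximum norm of its wavelet coefficients. Each wrongly decoded block contains an index $\lambda$ with $|\langle\hat f-f_z,\psi_\lambda\rangle|\ge\tau_j2^{-j/2}/2$. Pick one such index per block. Summing over the picked indices, define
$$V=\sum2^{-j}\tau_j^r,\qquad\Gamma=\sum\pm\,\tau_j^{r-1}2^{-j/2}\psi_\lambda ,$$
with signs chosen so that $\langle\hat f-f_z,\Gamma\rangle\ge V/2$.

Suppose $r>1$. The numbers $\tau_j^{r-1}$ grow geometrically, and the supports within a level have bounded overlap. So $|\Gamma(t)|$ is at most a constant times the largest $\tau_j^{r-1}$ among the picked wavelets whose support contains $t$. Hence $\int|\Gamma|^{r/(r-1)}\lesssim V$, and Hölder's inequality gives $\|\hat f-f_z\|_r^r\gtrsim V$.

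If $r=1$, only the dense prior occurs, and $\|\Gamma\|_\infty\lesssim1$ gives the same conclusion. Taking expectations finishes the proof. ∎

For $e=2$, Markov's inequality over the blocks gives two criteria. Expectations here include the prior.

1. Level $j$ is hard if $\mathbb ET_j\lesssim x$. This uses (H1) and $\mathbb E[T_\lambda\mid z_G=0]\le2\mathbb ET_\lambda$.
2. For a noninteractive protocol and a sparse or critical prior, level $j$ is hard if $\mathbb ET_j\lesssim Lx$. This uses (H2).

### D.4 Proof of Theorem 1.1

**The centralized term.** Take $e=1$ and use $T_\lambda\le n$. For $r<r_1$, the dense prior with $x=n$ satisfies (H1). For $r\ge r_1$, the sparse prior with $x=n/L$ satisfies (H2). For $r=r_1$, so does the critical prior with $x=n/L$ and $M\asymp L$, whose total value is $\asymp(n/L)^{-\nu_1}L^{1-p/q}$. Together these give the lower bound $\rho_n$, for every $\ell$.

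**Interactive protocols.** Take $e=2$. With $x=N$, the level of the dense or sparse prior is hard by (9) and criterion 1. This gives $N^{-\nu}$ for every $r$.

If $r=r_2$, use also the critical prior with $x=N/L$ and $M\asymp L$. By (9), at least half of its levels have $\mathbb ET_j\le2N/M$, and these are hard. This gives $N^{-\nu}L^{1+\nu-p/q}$, and proves the bound on $\mathcal L_r^*$.

**Noninteractive protocols.** The case $r<r_2$ is already covered. If $r>r_2$, the sparse prior with $x=N/L$ is hard by criterion 2, which gives $N^{-\nu}L^\nu$.

If $r=r_2$, take $x=N/L^2$. At least half of the available critical levels have $\mathbb ET_j\lesssim N/L$, and this set of levels does not depend on the prior. By criterion 2, choosing one of them gives $x^{-\nu}$, and choosing all of them gives $x^{-\nu}L^{1-p/q}$. The larger of these is $N^{-\nu}L^{2\nu+(1-p/q)_+}$. ∎

### D.5 Proof of Theorem 1.3(b)

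Shrink $\Theta$ to a closed nondegenerate subsegment on which the sign of $r-r_1$ is constant. The constants in the constructions above are uniform on it. By Theorem 1.1, the term $\rho_n$ is a lower bound at every point. That theorem also covers the interactive case $r<r_2$ and the noninteractive case $r=r_2$.

Fix $x\in\{N/L,N/L^2\}$. As the parameters move along $\Theta$, each of $j_2^-(x)$ and $j_2^+(x)$ passes through $\asymp L$ integers. By (9), each of these two ranges contains an integer $j$ with
$$\mathbb E_{g_0}T_j\lesssim N/L.\tag{11}$$
In each case below, choose the point of $\Theta$ at which the level of the prior equals this $j$.

- *Noninteractive, $r<r_2$.* The dense prior with $x=N/L$ is hard by (11) and criterion 1. The risk is $\gtrsim N^{-\nu}L^\nu$.
- *Noninteractive, $r>r_2$.* The sparse prior with $x=N/L^2$ is hard by (11) and criterion 2. The risk is $\gtrsim N^{-\nu}L^{2\nu}$.
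- *Interactive, $r\ge r_2$.* Use the sparse prior with $x=N/L$. Since $s>1/p$, it has a single block, so $z_G=0$ means $f_z=g_0$. Then (11) implies (H1), and the risk is $\gtrsim N^{-\nu}L^\nu$.

In the last case, if $r=r_2$, Theorem 1.1 also gives $N^{-\nu}L^{1+\nu-p/q}$ at the same point. The larger of the two bounds is $N^{-\nu}L^{\nu+(1-p/q)_+}$. ∎
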